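# A short proof of the recovery theorem for Capacity Releasing Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Fountoulakis, Henzinger, Mahoney and Rao showed that their Capacity Releasing Diffusion (CRD) recovers a well-connected cluster $B$ from any seed in $B$, without the quadratic Cheeger loss. We give a short, self-contained proof for the same algorithm under the same assumptions. The recovery guarantee follows from one inequality about level cuts, used twice, and one telescoping sum. The proof also gives more: once the signal-to-noise ratio exceeds a constant, the output contains all of $B$.

## 1. The theorem

Let $G=(V,E)$ be a simple undirected graph without isolated vertices. Write $d(v)$ for the degree of $v$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. For $X\subseteq W\subseteq V$, let $\operatorname{vol}_W(X)$ be the sum over $X$ of the degrees in $G[W]$, and let $\operatorname{vol}=\operatorname{vol}_V$. Logarithms are to base 2.

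### The cluster

Let $B\subset V$ induce a connected graph with at least one edge, with $\operatorname{vol}(B)\le \operatorname{vol}(V)/2$. Put $\bar B=V\setminus B$. Call $X\subseteq B$ *small* if $\operatorname{vol}_B(X)\le \operatorname{vol}_B(B)/2$.

Let $\psi\in(0,1]$ be the conductance of $G[B]$, denoted $\phi_S(B)$ in [1]. Thus

$$e(X,B\setminus X)\ge\psi\operatorname{vol}_B(X)\qquad\text{for all small }X.\tag{A0}$$

Assumptions 1 and 2 of [1], with parameters $\sigma_1,\sigma_2$, say that

$$e(B,\bar B)\le \psi\operatorname{vol}(B)/\sigma_1,\tag{A1}$$

$$e(X,\bar B)\le\varepsilon\, e(X,B\setminus X)\quad\text{for all small }X,\qquad \varepsilon=\frac1{\sigma_2\log\operatorname{vol}(B)\,\log(1/\psi)}.\tag{A2}$$

As usual, the factor $\log(1/\psi)$ is read as $\max\{1,\log(1/\psi)\}$. This is implicit in [1], whose proof replaces that factor by $\log C$, with $C$ as below.

### The algorithm

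CRD takes a seed $s$, an integer $C$ (the $1/\phi$ of [1]) and a round limit $t$. It maintains a mass $m(v)$ at each vertex. Initially $m(s)=d(s)$ and all other masses are zero. A vertex is *saturated* if $m(v)\ge d(v)$.

Put $M_j=2^{j+1}d(s)$. Round $j=0,1,\dots,t$ has four steps.

1. **Double** every mass. Let $M$ be the total mass, and let $h=\lceil 3C\log M\rceil$.

2. **Spread.** Start with all labels $\ell(v)=0$ and all net flows $f(v,u)=-f(u,v)=0$. A vertex $v$ is *active* if $m(v)>d(v)$ and $\ell(v)<h$. An arc $(v,u)$ is *eligible* if $\ell(v)>\ell(u)$ and $f(v,u)<\min\{\ell(v),C\}$. While there is an active vertex, take one, $v$, of lowest label. If it has an eligible arc $(v,u)$, *push*
$$\min\bigl\{m(v)-d(v),\ \ \min\{\ell(v),C\}-f(v,u),\ \ 2d(u)-m(u)\bigr\}$$
units of mass from $v$ to $u$, updating $m$ and $f$. Otherwise *relabel* $v$ by adding 1 to $\ell(v)$.

3. **Discard** the excess: set $m(v)\leftarrow\min\{m(v),d(v)\}$ for all $v$.

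4. **Stop** if the total mass is at most $M_j/2$.

The output $S$ is the final set of saturated vertices.

**Theorem A** ([1, Theorem 2]). *Let $\sigma=\min\{\sigma_1,\sigma_2\}$. Run CRD from any $s\in B$, with $C=\Theta(1/\psi)$ and $t=\Theta(\log(\operatorname{vol}(B)/d(s)))$. Then*

$$\operatorname{vol}(S\setminus B)=O(1/\sigma)\operatorname{vol}(B),\qquad \operatorname{vol}(B\setminus S)=O(1/\sigma)\operatorname{vol}(B),$$

*and the running time is $O(\operatorname{vol}(B)\log\operatorname{vol}(B)/\psi)$.*

The constants in $C$ and $t$ are left unspecified in [1], which assumes that $\psi$ and $\operatorname{vol}(B)$ are known within constant factors. From these estimates we choose $C$ and $t$ so that

$$8/\psi\le C=O(1/\psi),\qquad 4\operatorname{vol}(B)\le M_t=O(\operatorname{vol}(B)).\tag{1}$$

We deduce Theorem A, for every $\sigma>0$, from the following sharper statement.

**Theorem B.** *Let $s\in B$, $C\ge 8/\psi$ and $M_t\ge4\operatorname{vol}(B)$. Suppose that*

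$$\delta:=\varepsilon\,(3+\log C)\log\operatorname{vol}(B)+\frac{8C\psi}{\sigma_1}\le\frac14 .$$

*Then CRD stops by the test in step 4, within time $O(C\operatorname{vol}(B)\log\operatorname{vol}(B))$, and*

$$B\subseteq S,\qquad \operatorname{vol}(S\setminus B)\le 8\delta\operatorname{vol}(B).$$

## 2. Previous proofs and what is new

To our knowledge, the only previous proof of Theorem A is the original one [1, Appendices A and B]. Ibrahim and Gleich [2] extend it to hypergraphs along the same outline. Their leakage argument is different, but it uses a stronger form of (A2), with $1/\psi$ in place of $\log(1/\psi)$. The $p$-norm flow diffusion of [3] is a different algorithm, whose guarantee depends on the overlap of a seed set with the cluster.

The original proof has three parts. Each is replaced here by something simpler.

- **Mass leaving $B$.** In [1], leakage is bounded by a charging scheme on units of mass. The scheme has two cases at each level, and assumes for simplicity that mass never returns to $B$. We sum one inequality, $(\star)$ below, over the level cuts of the whole graph. There is no charging and no case split. Only net flows appear, so returning mass needs no attention.

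- **Mass discarded in $B$.** In [1], a sparse-cut theorem is proved and its proof is then rerun inside $G[B]$. This shows that nothing is discarded before $B$ is saturated, provided no mass enters $B$. A correction for entering mass is then asserted. We apply $(\star)$ to the smaller side of each level cut of $B$, and obtain the conclusion with no proviso and no correction.

- **Combining the rounds.** In [1], the process is followed through several phases, and the bound on $\operatorname{vol}(B\setminus S)$ is left to a more rigorous version of the argument. We use one telescoping sum, and it gives $B\subseteq S$.

The underlying tools are not new. The invariants and the running-time argument come from push-relabel [4], in the bounded-height form of [5]. Separating the edges that skip a level, and growing regions along levels, appear in [1, 5, 6]. The first line of the calculation in Lemma 1, and the harmonic sum, come from [1]. No result of these papers is used without proof.

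## 3. One round

Fix a round. Masses are integers, and $0\le m\le 2d$ throughout. Only excess is ever pushed or discarded, so **a saturated vertex stays saturated forever**. In particular $s$ does, so $2\le M\le M_j$ in round $j$.

Let $\ell$ and $f$ be the labels and flow at the end of step 2, which terminates by Lemma 3. For $W\subseteq V$, let $W_i$, $W_{>i}$ and $W_{\le i}$ be the sets of vertices of $W$ with label $i$, above $i$, and at most $i$. Write $f(X,Y)$ for the net flow from $X$ to $Y$. We need four facts.

**(F1)** *Vertices of positive label are saturated, so $\operatorname{vol}(V_{>0})\le M$. Mass is discarded only at label $h$.* Indeed, only active vertices are relabelled, and none is active at the end.

**(F2)** *For every $X\subseteq V$, $|f(X,V\setminus X)|\le\min\{M,\,2\operatorname{vol}(X)\}$.* Indeed, this flow is the mass of $X$ before step 2 minus its mass after step 2.

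**(F3)** *On every arc, $f(v,u)\le\min\{\ell(v),C\}$.* Pushes respect this bound, and labels never decrease.

**(F4)** *If $(v,u)$ is an arc and $\ell(v)>i>\ell(u)$ for an integer $i$, then $f(v,u)\ge\min\{i,C\}$.* When $v$ was relabelled from $i$ to $i+1$, the arc pointed downhill but was not eligible, so the bound held then. Afterwards $u$ was always lower than $v$, so it never pushed back.

Now fix $W\subseteq V$ and $i\ge1$, and consider the arcs from $W_{>i}$ to $W_{\le i}$. By (F4), each carries at least $\min\{i,C\}$, unless its head is in $W_i$. There are at most $\operatorname{vol}_W(W_i)$ such exceptions. Each exception carries at least $-\min\{i,C\}$, by (F3) for the reverse arc. Hence

$$\boxed{\ e(W_{>i},W_{\le i})\ \le\ 2\operatorname{vol}_W(W_i)+\frac{f(W_{>i},W_{\le i})}{\min\{i,C\}}\ }\tag{$\star$}$$

We use this with $W=V$ below level $C$, and with $W=B$ from level $C$ upward.

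**Lemma 1 (little mass leaks).** *If $M\le\operatorname{vol}_B(B)/2$, then $f(B,\bar B)\le\varepsilon(3+\log C)M$.*

*Proof.* By (F1), the set $B_{>i}$ is small for every $i\ge0$. Therefore

$$
\begin{aligned}
f(B,\bar B)&\le\sum_{v\in B}\min\{\ell(v),C\}\,e(\{v\},\bar B)=\sum_{i=0}^{C-1}e(B_{>i},\bar B)&&\text{by (F3)}\\
&\le\varepsilon\sum_{i=0}^{C-1}e(V_{>i},V_{\le i})&&\text{by (A2)}\\
&\le\varepsilon\Bigl(\operatorname{vol}(V_{>0})+\sum_{i=1}^{C-1}\bigl(2\operatorname{vol}(V_i)+M/i\bigr)\Bigr)&&\text{by }(\star)\text{ and (F2)}\\
&\le\varepsilon(3+\log C)M&&\text{by (F1).}
\end{aligned}
$$

The last line also uses $1/i\le\log(1+1/i)$. ∎

**Lemma 2 (nothing is discarded until $B$ is full).** *Let $C\ge8/\psi$ and $\varepsilon\le1/5$. If some vertex of $B$ is unsaturated after step 2, then step 3 discards no mass in $B$.*

*Proof.* Suppose otherwise. By (F1), both labels $0$ and $h$ occur in $B$. So

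$$a_i=\operatorname{vol}_B(B_{>i})\qquad\text{and}\qquad b_i=\operatorname{vol}_B(B_{\le i})$$

are positive integers for $0\le i<h$.

Fix $i$ with $C\le i<h$. Let $z=e(B_{>i},B_{\le i})$, and let $X$ be a small side of this cut. By (F2) and (F3), and then by (A0) and (A2),

$$
\begin{aligned}
|f(X,B\setminus X)|&\le 2\operatorname{vol}(X)+C\,e(X,\bar B)\\
&=2\operatorname{vol}_B(X)+(C+2)\,e(X,\bar B)\\
&\le\bigl(2/\psi+(C+2)\varepsilon\bigr)z\ \le\ Cz/2 .
\end{aligned}
$$

The last step uses $C\ge8/\psi\ge8$. Now $(\star)$ gives $z\le2\operatorname{vol}_B(B_i)+z/2$. With (A0), this yields

$$a_{i-1}-a_i=b_i-b_{i-1}=\operatorname{vol}_B(B_i)\ge \frac z4\ge\frac\psi4\min\{a_i,b_i\}\ge\frac2C\min\{a_i,b_i\}.$$

Thus at least one of the ratios $a_{i-1}/a_i$ and $b_i/b_{i-1}$ is at least $1+2/C$. Both ratios are at least 1 at every level, so multiplying over the levels gives

$$\frac{a_0}{a_{h-1}}\cdot\frac{b_{h-1}}{b_0}\ \ge\ (1+2/C)^{h-C}\ >\ M^2.$$

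Here we used $(1+2/C)^C>4$ and $h-C\ge C\log M$.

However, each factor on the left is at most $M$. Indeed, $a_0\le M$ by (F1), and

$$b_{h-1}=b_0+a_0-a_{h-1}\le b_0+M-1\le Mb_0 .$$

This is a contradiction. ∎

The last lemma is the standard push-relabel count [4, 5], included for completeness.

**Lemma 3 (time).** *A round takes time $O(hM)=O(CM\log M)$.*

*Proof.* Every vertex that is ever active stays saturated, so these vertices have total volume at most $M$. Each is relabelled at most $h$ times.

*Pushes.* The receiver $u$ of a push is lower than the lowest active vertex, so $m(u)\le d(u)$. Hence every push moves at least one unit. The nonnegative potential $\sum_v\ell(v)\max\{m(v)-d(v),0\}$ starts at 0. It falls by at least 1 per push, and rises by at most $d(v)$ when $v$ is relabelled. So there are at most $hM$ pushes.

*Finding eligible arcs.* An ineligible arc $(v,u)$ stays ineligible until $v$ is relabelled. This is because $\ell(u)$ never falls, and $f(v,u)$ can fall only when $\ell(u)>\ell(v)$. So one pass through the arcs of $v$ per label value suffices, at total cost $O(hM)$.

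*Bookkeeping.* Keep the active vertices in a sorted linked list of nonempty label buckets. A newly active vertex goes to the front, and a relabelled vertex moves from the front to the next label value. So each update costs $O(1)$. Initialization and steps 1, 3 and 4 cost $O(M)$, since at most $M$ vertices hold mass. ∎

## 4. All rounds

**Proof of Theorem B.** The hypothesis $\delta\le1/4$ implies $\varepsilon\le1/5$ and $\sigma_1\ge2$. So Lemma 2 applies, and (A1) gives $\operatorname{vol}_B(B)\ge\operatorname{vol}(B)/2$.

Let $\lambda_k$ be the net flow $f(B,\bar B)$ in round $k$; it may be negative. At most $\log\operatorname{vol}(B)$ rounds have $M_k\le\operatorname{vol}(B)/4$. In each of them, Lemma 1 gives $\lambda_k/M_k\le\varepsilon(3+\log C)$. Over the remaining rounds, the geometric series $\sum 1/M_k$ is at most $8/\operatorname{vol}(B)$, and each $\lambda_k$ is at most $C\psi\operatorname{vol}(B)/\sigma_1$ by (F3) and (A1). Hence, for every executed round $j$,

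$$\sum_{k\le j}\frac{\lambda_k}{M_k}\le\delta .\tag{2}$$

Let $x_j$ and $y_j$ be the masses in $B$ and $\bar B$ after round $j$, divided by $M_j$. Initially $x_{-1}=1$ and $y_{-1}=0$. Then

$$y_k\le y_{k-1}+\lambda_k/M_k.$$

If $B$ still has an unsaturated vertex after round $j$, it had one after every earlier round. In that case Lemma 2 gives

$$x_k=x_{k-1}-\lambda_k/M_k\qquad\text{for all }k\le j.$$

Summing and using (2), we get

$$y_j\le\delta\ \text{ always},\qquad x_j\ge1-\delta\ \text{ unless all of }B\text{ is saturated.}\tag{3}$$

After round $j$, the total mass is therefore at most $\operatorname{vol}(B)+M_j/4$. This is at most $M_j/2$ as soon as $M_j\ge4\operatorname{vol}(B)$. Since $M_0\le2\operatorname{vol}(B)$ and $M_t\ge4\operatorname{vol}(B)$, step 4 stops the algorithm in some round $J$ with $M_J\le8\operatorname{vol}(B)$.

In that round $x_J\le1/2<1-\delta$, so (3) gives $B\subseteq S$. Every vertex of $S\setminus B$ is saturated, so

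$$\operatorname{vol}(S\setminus B)\le y_JM_J\le8\delta\operatorname{vol}(B).$$

By Lemma 3, the total time is $\sum_{j\le J}O(CM_j\log M_j)=O(C\operatorname{vol}(B)\log\operatorname{vol}(B))$. ∎

**Proof of Theorem A.** With the parameters (1), we have $\delta=O(1/\sigma_2+1/\sigma_1)=O(1/\sigma)$. If $\delta\le1/4$, apply Theorem B.

Otherwise $1/\sigma=\Omega(1)$. Both error bounds then hold trivially, because $\operatorname{vol}(S)\le M_t=O(\operatorname{vol}(B))$. The time bound follows by summing Lemma 3 over $j\le t$. ∎

**Remark.** The sparse-cut guarantee of [1, Theorem 1] was not needed, but it is a by-product. Run step 2 from any integer masses $0\le m\le 2d$ with $M\le\operatorname{vol}(V)$, and suppose that it leaves excess. Then labels $0$ and $h$ both occur. The proof of Lemma 2 uses (A0) only for level cuts. Taking $B=V$, $\varepsilon=0$ and $\psi=8/C$ in that proof shows that some cut $(V_{>i},V_{\le i})$ with $C\le i<h$ has conductance less than $8/C$. By (F1), its upper side is saturated and contains all the excess.
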